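# Sparsest permutations for route planning: tight inapproximability of contraction hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to choose the vertex ordering of a contraction hierarchy or a hierarchical hub labeling, two standard indices for shortest path queries. Optimal orderings are known to be NP-hard to find, but how well they can be approximated has remained open. Both problems can be phrased as instances of the sparsest permutation principle of Raskutti and Uhler, with conditional independence replaced by separation along shortest paths. For every $\varepsilon>0$, we prove that it is NP-hard to distinguish $n$-vertex graphs that have a contraction hierarchy with at most $n^{1+\varepsilon}$ edges from graphs in which every hierarchy has at least $n^{2-\varepsilon}$ edges. Since every ordering is within a factor $n/2$ of optimal, this determines the approximation exponent. We then show that hierarchical hub labeling is equivalent, for approximation, to finding a minimum satisfying assignment of a monotone circuit. Unless P = NP, this rules out a polylogarithmic ratio and answers a question of Babenko et al.

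## 1 Introduction

Many applications must answer a large number of shortest path queries in one fixed network. A successful approach is to rank the vertices by importance and to precompute an index from this ranking.

Throughout, $G=(V,E)$ is a connected undirected graph with $n\ge2$ vertices and positive edge lengths. We write $d(u,v)$ for the distance and $I(u,v)$ for the set of vertices on shortest $u$–$v$ paths. Given an ordering $\pi$ of $V$, we say that $u$ is *above* $v$ if $u$ comes earlier. The first vertex of a set is its *top* vertex.

**Definition 1.1** (Geisberger et al., 2008). A *contraction hierarchy* for $\pi$ is a graph on $V$, each edge $uv$ having length $d(u,v)$, in which any two vertices $x,y$ are joined by a path of length $d(x,y)$ that first ascends and then descends. Either part may be empty. The *size* of the hierarchy is its number of edges, and its edges outside $E$ are called *shortcuts*.

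**Definition 1.2** (Abraham et al., 2012). A *hierarchical hub labeling* for $\pi$ assigns to each $v$ a set $L(v)$ of vertices equal to or above $v$, such that $L(u)\cap L(v)\cap I(u,v)\neq\emptyset$ for all $u,v$. Its *size* is $\sum_v|L(v)|$.

The size of either index depends heavily on the ordering, and earlier work on this choice is of three kinds. *Heuristics* rank vertices by local scores or by the number of shortest paths they cover (Geisberger et al., 2008; Abraham et al., 2012; Akiba et al., 2013). *Structural guarantees* provide small indices for graphs with low highway dimension (Abraham et al., 2016) or small separators (Bauer et al., 2016). *Complexity results* show that optimal preprocessing is NP-hard (Bauer et al., 2010) and that minimizing the size of a contraction hierarchy is APX-hard (see Milosavljević, 2012). To our knowledge, no superconstant hardness factor was known for this problem, and no ratio $n^{1-\varepsilon}$ for general graphs.

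For hub labelings without the hierarchy requirement, Cohen et al. (2003) gave an $O(\log n)$-approximation. Babenko et al. (2015) proved that the hierarchical version is NP-hard and that greedy algorithms achieve the ratio $O(\sqrt n\log n)$. They also showed that these algorithms can be off by a factor $\Omega(\sqrt n)$, and left open whether a polylogarithmic ratio is possible.

These ordering problems parallel an idea from causal inference. Raskutti and Uhler (2018) attach to each ordering of a set of random variables a minimal graph, which is read off from conditional independence relations, and they select the ordering whose graph is sparsest. Their rule, applied to shortest paths, produces exactly the minimal contraction hierarchy. Optimizing the index is therefore a sparsest permutation problem, in which each potential edge is an explicit constraint on the ordering. We determine which systems of such constraints a graph metric can express.

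In Section 2, we make this correspondence precise. In Section 3, we prove a hardness result for ordering the nodes along a family of shortest paths. In Section 4, we amplify it and show that contraction hierarchies cannot be approximated within $n^{1-\varepsilon}$. Finally, Section 5 treats hierarchical hub labelings.

## 2 Sparsest permutations for shortest paths

In this section, we describe the minimal index that belongs to an ordering. For distinct $u,v$ and $S\subseteq V\setminus\{u,v\}$, write $u\perp v\mid S$ if some shortest $u$–$v$ path meets $S$. Following the rule of Raskutti and Uhler (2018), define a graph $H_\pi$ by letting, for $j<k$,

$$
\pi(j)\pi(k)\in H_\pi\quad\Longleftrightarrow\quad \pi(j)\not\perp\pi(k)\mid\{\pi(1),\dots,\pi(k-1)\}\setminus\{\pi(j)\}.
$$

Call a path a *valley* if both its ends are above all its interior vertices. Then $uv\in H_\pi$ if and only if every shortest $u$–$v$ path is a valley.

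Conditioning on $\pi(1),\dots,\pi(j-1)$ instead leads to hub labels. Call a pair of distinct vertices $u,v$ *exposed* if the top vertex of $I(u,v)$ is $u$ or $v$. Let $L_\pi(v)$ be the set of vertices $h$ that are the top vertex of $I(h,v)$.

The following facts are known (Bauer et al., 2016; Abraham et al., 2012). We include the short proofs.

**Lemma 2.1.** *For every ordering $\pi$,*

*(a) $H_\pi$ is a contraction hierarchy for $\pi$ and is contained in every other one;*

*(b) $L_\pi$ is a hierarchical hub labeling for $\pi$ and is contained in every other one. Its size is $n$ plus the number of exposed pairs.*

*Proof.* (a) Let $uv\in H_\pi$, and take the $u$–$v$ path that a hierarchy provides. Any interior vertex of it lies in $I(u,v)$, and so is below both ends. This is impossible on a path that ascends and then descends. Hence the path is the single edge $uv$.

Conversely, suppose first that $u\ne v$ is the top vertex of $I(u,v)$. Among the vertices of $I(u,v)$ above $v$, let $w$ be closest to $v$. Every shortest $v$–$w$ path is a valley, so $vw\in H_\pi$. Since $u$ is the top vertex of $I(u,w)\subseteq I(u,v)$, induction on the distance gives an ascending path from $v$ to $u$ of length $d(u,v)$. For a general pair, join both vertices in this way to the top vertex of $I(u,v)$.

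(b) The top vertex of $I(u,v)$ belongs to both $L_\pi(u)$ and $L_\pi(v)$. If $h\in L_\pi(v)$, then $h$ is the only vertex of $I(h,v)$ that is allowed in $L(h)$, so every labeling has $h\in L(v)$. The formula for the size follows from the definitions. $\square$

Some implementations keep all original edges or treat ties differently. To cover these variants, let $H_\pi^+\supseteq H_\pi$ consist of $E$ and all pairs for which *some* shortest path is a valley. We will prove upper bounds for $H^+_\pi$ and lower bounds for $H_\pi$.

## 3 Ordering systems of routes

We first study an ordering problem in which only selected shortest paths matter.

**Definition 3.1.** An *$m$-route system* is a connected graph $Q$ with positive integer edge lengths, together with a family of paths called *routes*, such that:

1. every route has $m$ edges and is a shortest path;
2. every shortest path between the two ends of a route is itself a route.

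We call the vertices of $Q$ *nodes*.

**Theorem 3.2.** *For every fixed $m\ge3$, it is NP-hard to distinguish between the following two cases for an $m$-route system:*

*(i) there is an ordering of the nodes in which every valley contained in a route has at most two edges;*

*(ii) in every ordering of the nodes, some entire route is a valley.*

A route is not a valley when *some* interior node is above *some* end. The proof uses both of these choices. Ordering constraints with both kinds of choice are a known source of NP-hardness (Bodirsky and Kára, 2010). Here we also need a large gap, and we need the constraints to be realized by shortest paths.

*Proof.* We reduce from Label Cover. An instance is a bipartite graph with parts $U$ and $W$, together with a map $f_{uw}:A\to B$ for each edge. A labeling $(a_u),(b_w)$ satisfies the edge $uw$ if $f_{uw}(a_u)=b_w$. By Arora et al. (1998) and Raz (1998), there are finite alphabets $A,B$, depending only on $m$, for which it is NP-hard to decide whether some labeling satisfies all edges or every labeling satisfies less than a fraction $1/m$ of them.

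We may assume that there are no isolated vertices. By duplicating labels in $A$ and adding unused labels to $B$, we may also assume that $|A|=2^s$ with $s\ge1$ and that $|B|\ge m-1$.

*Construction.* The graph $Q$ is built from *blocks*. A block is a path on $m-1$ nodes, with edges of length 1, a *left end* and a *right end*. Each block has a level in $\{1,\dots,K\}$, where $K=s+3$. The levels are arranged cyclically, so that level $K$ precedes level 1. Each block is also of *type* L or R.

A block has a nonempty set of *left inputs*, which are nodes in type-L blocks of the preceding level. It also has a nonempty set of *right inputs*, which are nodes in type-R blocks of the preceding level. Every left input is joined to the left end, and every right input to the right end. We call these edges *links*. The links from the inputs of a block at level $j$ have length

$$\lambda_j=m(3K-j).$$

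A route starts at a left input of a block, traverses the block, and ends at a right input. It has $m$ edges, and its length is $2\lambda_j+m-2$.

The blocks are as follows.

- **Level 1.** For each $w\in W$ and each $(m-1)$-subset $S\subseteq B$, there is a type-L block whose nodes carry the tags $(w,b)$, $b\in S$. There is also one type-R block, the *anchor*. All these blocks have the nodes of $Z_L$ as left inputs and the nodes of $Z_R$ as right inputs, where $Z_L$ and $Z_R$ are defined below.
- **Levels 2 to $K-1$.** For each $u\in U$, take a complete binary tree with leaf set $A$. Its leaves are at level 2 and its root is at level $K-1$. Each tree vertex receives four blocks with identical inputs. Blocks 1 and 3 have type L, and blocks 2 and 4 have type R.
  - At the leaf $a$, the left inputs are all nodes tagged $(w,f_{uw}(a))$ for a neighbor $w$ of $u$. The right inputs are the nodes of the anchor.
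  - At an internal tree vertex, the left inputs are the nodes of block 1 of its first child. The right inputs are the nodes of block 2 of its second child.
- **Level $K$.** There is a type-L block $Z_L$, whose left and right inputs are the nodes of blocks 1 and 2, respectively, of all the roots. There is a type-R block $Z_R$, defined in the same way from blocks 3 and 4.

This graph is connected and has polynomial size.

*The construction is a route system.* Consider a route through a block at level $j$, with ends $x$ and $y$. Let $P$ be an $x$–$y$ path that is no longer than this route. Three links have total length at least $6mK$, which exceeds the length of any route. The nodes $x,y$ lie in different blocks of the same level, and $K\ge4$. Hence $P$ uses exactly two links, and passes between them through one block $D$ of an adjacent level.

Suppose that $D$ is at the level preceding that of $x$ and $y$. If $j\ge2$, the two links have total length $2\lambda_j+2m$, which is too much. If $j=1$, then $x\in Z_L$ and $y\in Z_R$, and no block supplies inputs to both.

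Therefore $D$ is at level $j$. Because of the types of the blocks containing $x$ and $y$, the path enters $D$ at its left end and leaves at its right end. Its length is thus at least $2\lambda_j+m-2$, with equality only if it is a route. This proves both conditions of Definition 3.1.

*Completeness.* Suppose that $(a_u),(b_w)$ satisfies all edges. At level 1, call a node *false* if its tag is $(w,b_w)$ for some $w$, and *true* otherwise. Each level-1 block has at most one false node. At levels $2,\dots,K-1$, call a block and all its nodes true if it has a true left input and a true right input, and false otherwise.

In the tree of $u$, the blocks at the leaf $a_u$ are false. Hence so are the blocks at all its ancestors. In particular, all inputs of $Z_L$ and $Z_R$ are false.

From top to bottom, list the true nodes by decreasing level, then the nodes of level $K$, and then the false nodes by decreasing level. Within a block, order the nodes monotonically along the path; at level 1, do this for the true nodes only. A false block at one of the levels $2,\dots,K-1$ has true inputs on at most one side. If it has any, let it ascend towards that side.

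Consider a route through a block at level at least 2. If the block is true or is at level $K$, both ends of the route are below the whole block. If the block is false, its false inputs are below it, and it ascends towards any true input. In every case, no node of the route is below both its neighbors on the route. The route therefore contains no valley with two or more edges.

Now consider a route through a level-1 block. A valley in it with three or more edges has a true node $x$ in its interior. Both ends of this valley are above $x$, so they are true nodes of the same block, on opposite sides of $x$. This contradicts monotonicity. Thus (i) holds.

*Soundness.* Suppose that in some ordering no route is a valley. Let $\theta$ be the lower of the top node of $Z_L$ and the top node of $Z_R$. Call a node *high* if it is strictly above $\theta$. Since no route is a valley, we have the following property.

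> If a block has a left input and a right input that are each equal to or above $\theta$, then the block contains a high node.

In particular, every level-1 block contains a high node. Let $B_w$ be the set of labels $b$ for which no node tagged $(w,b)$ is high. Every $(m-1)$-subset of $B$ has a block, so $|B_w|\le m-2$.

Assume that there is a $u$ such that each $a\in A$ satisfies $f_{uw}(a)\notin B_w$ for some neighbor $w$. Then every leaf block in the tree of $u$ has a high left input and a high right input. By induction, every block of this tree contains a high node. It follows that both $Z_L$ and $Z_R$ contain a high node. This is impossible, because $\theta$ is the top node of one of them.

Hence each $u$ has a label $a_u$ with $f_{uw}(a_u)\in B_w$ for all neighbors $w$. Choosing each $b_w$ uniformly from $B_w$ satisfies each edge with probability at least $1/(m-2)$. Consequently, if every labeling satisfies less than a fraction $1/m$ of the edges, then (ii) holds. $\square$

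The bound of two edges in (i) cannot be lowered to one unless P = NP. An ordering without two-edge valleys in the routes can be found greedily from the bottom, if one exists. At each step, remove a node that is not the middle of three consecutive route nodes that are all still present.

## 4 Inapproximability of contraction hierarchies

We now replace each node of a route system by a large layer of vertices. A valley with two edges will then account for few pairs of vertices, while an entire route will account for almost quadratically many.

The connections between layers come from a small-bias set of the type introduced by Alon et al. (1992). The use of Vandermonde vectors to make paths unique is familiar from constructions such as that of Wenger (1991).

Let $Q$ be an $m$-route system with distance function $d_Q$, and let $N$ be its number of nodes plus its number of edges. Choose a prime $q$ with $(8N)^m\le q\le2(8N)^m$, and set

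$$r=q^{2m},\qquad \tau=\lfloor q/N\rfloor,\qquad \eta=\frac1{2N^2}.$$

Give the edges $e$ of $Q$ pairwise disjoint sets $T_e\subseteq\mathbb F_q$ of size $\tau$. Define

$$\nu(t)=(1,t,\dots,t^{2m-1}),\qquad S_e=\{s\,\nu(t):s\in\mathbb F_q\setminus\{0\},\ t\in T_e\}.$$

Then $S_e=-S_e$ and $|S_e|=(q-1)\tau\le q^2$.

The graph $G$ has two kinds of vertices.

1. For each node $X$, there is a *layer* $\{X\}\times\mathbb F_q^{2m}$. For each edge $e=XY$, join $(X,a)$ to $(Y,a')$ whenever $a'-a\in S_e$. This edge has the same length as $e$.
2. For each unordered pair of nodes $X,Y$, including $X=Y$, there is an *apex*. It is joined to all vertices in the layers of $X$ and $Y$ by edges of length $c(X,Y)/2$, where

$$
c(X,Y)=\begin{cases}d_Q(X,Y)+\eta&\text{if $X=Y$ or $X,Y$ lie on a common route,}\\ d_Q(X,Y)-\eta&\text{otherwise.}\end{cases}
$$

There are at most $N^2$ apexes, so $r\le n\le qr$. For fixed $m$, the construction takes polynomial time. Multiplying all lengths by $4N^2$ makes them integers.

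An apex-free path in $G$ projects to a walk in $Q$. If this walk is a route, we call the path a *lift* of the route. The next result shows that the apexes intercept all unwanted shortest paths and do not interfere with the lifts.

**Lemma 4.1.** *(a) Every apex-free shortest path of $G$ with at least one edge projects to a subpath of a route.*

*(b) Every lift of a route is the unique shortest path between its ends.*

*Proof.* (a) Let the ends of the path lie in the layers of $X$ and $Y$. Its length is a positive integer and is at least $d_Q(X,Y)$. It is also at most $c(X,Y)<d_Q(X,Y)+1$, by comparison with the path through the apex of $X,Y$.

Hence the length equals $d_Q(X,Y)$, and $X\ne Y$. Moreover $c(X,Y)\ge d_Q(X,Y)$, so $X$ and $Y$ lie on a common route. Substitute the projection for the part of that route between $X$ and $Y$. The result is a shortest path between the ends of the route, and is therefore a route.

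(b) Let $P$ be a lift of a route from $X$ to $Y$. Its length is $\delta=d_Q(X,Y)$. Let $P'$ be a path with the same ends and length at most $\delta$. List the nodes $X=W_0,\dots,W_k=Y$ whose layers contain its successive non-apex vertices.

Each step of $P'$ from one such vertex to the next is an edge or passes through a single apex. An edge step has length at least $d_Q(W_i,W_{i+1})$, and an apex step has length at least $d_Q(W_i,W_{i+1})-\eta$. No apex is used twice, so

$$\delta\le\sum_i d_Q(W_i,W_{i+1})\le\delta+N^2\eta<\delta+1.$$

The sum is an integer and thus equals $\delta$. Hence all the $W_i$ lie on one shortest $X$–$Y$ path, which is a route. It follows that any apex step is strictly longer than $d_Q(W_i,W_{i+1})$. This also holds when $W_i=W_{i+1}$, since all lengths are positive. Therefore $P'$ contains no apex, has length $\delta$, and is a lift of a route.

Let $(X,a)$ and $(Y,a')$ be the common ends. The two lifts give

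$$a'-a=\sum_{i=1}^m s_i\nu(t_i)=\sum_{i=1}^m s_i'\nu(t_i'),$$

with all coefficients nonzero. The $t_i$ are distinct because the sets $T_e$ are disjoint, and the same holds for the $t_i'$. Any $2m$ distinct vectors $\nu(t)$ are linearly independent, so the two sums have the same terms. The two routes therefore have the same edges, and the lifts take the same step along each edge. Thus $P'=P$. $\square$

We also need that no choice of half the vertices in each layer avoids almost all lifts. This is a standard estimate for walks on expanders (compare Alon et al., 1995).

**Lemma 4.2.** *Let $X_0,\dots,X_m$ be a route, and let $A_i$ contain at least half of the layer of $X_i$. Then at least $q^{4m-2}$ lifts of the route have their $i$th vertex in $A_i$ for every $i$.*

*Proof.* Consider functions on $\mathbb F_q^{2m}$ with the normalized inner product. Let $M_e$ be the operator that averages over translations by $S_e$, and let $M_0$ be the projection onto the constant functions.

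The characters form an orthonormal eigenbasis of $M_e$. For $z\ne0$, the character indexed by $z$ has eigenvalue equal to the average, over $t\in T_e$, of

$$
\frac1{q-1}\sum_{s\ne0}\exp\!\big(2\pi i\,s\langle z,\nu(t)\rangle/q\big)=
\begin{cases}1&\text{if }\langle z,\nu(t)\rangle=0,\\-1/(q-1)&\text{otherwise.}\end{cases}
$$

The polynomial $\langle z,\nu(t)\rangle$ has at most $2m-1$ roots. Hence $\|M_e-M_0\|\le2m/\tau$.

Let $e_1,\dots,e_m$ be the edges of the route, and let $\Pi_i$ be multiplication by the indicator of $A_i$. The fraction of lifts with the required property is

$$\langle\mathbf 1,\Pi_0M_{e_1}\Pi_1\cdots M_{e_m}\Pi_m\mathbf 1\rangle.$$

All these operators have norm at most 1. Replacing the $M_{e_i}$ by $M_0$ one at a time changes the value by at most $2m^2/\tau$ in total, and leaves the product of the densities of the $A_i$. Since $\tau\ge4\cdot8^m\ge m^22^{m+3}$, the fraction is at least

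$$2^{-(m+1)}-2m^2/\tau\ge2^{-(m+2)}.$$

The route has $r\big((q-1)\tau\big)^m\ge r^2/(4N)^m$ lifts. The required number is therefore at least

$$\frac{r^2}{4(8N)^m}\ge\frac{r^2}{q^2}=q^{4m-2}.\qquad\square$$

We can now prove our main result.

**Theorem 4.3.** *For every $\varepsilon>0$, it is NP-hard to distinguish between the following two cases for an undirected $n$-vertex graph with positive, polynomially bounded integer lengths:*

*(i) there is an ordering $\pi$ in which every vertex has at most $n^\varepsilon$ neighbors above it in $H_\pi^+$, so that $|H_\pi^+|\le n^{1+\varepsilon}$;*

*(ii) every ordering $\pi$ satisfies $|H_\pi|\ge n^{2-\varepsilon}$.*

*Consequently, unless P = NP, no polynomial-time algorithm approximates the minimum size of a contraction hierarchy within $n^{1-\varepsilon}$, for any $\varepsilon>0$.*

*Proof.* Fix $m\ge\max(3,3/\varepsilon)$, and construct $G$ from the route system of Theorem 3.2. Its lengths are polynomially bounded.

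First, suppose that case (i) of Theorem 3.2 holds. Put the apexes at the top, followed by the layers in the order given there. An apex has at most $N^2$ vertices above it.

Let $xy\in H_\pi^+\setminus E$, where neither $x$ nor $y$ is an apex. Some shortest $x$–$y$ path is a valley, and so it contains no apex. By Lemma 4.1(a), it projects to a subpath of a route. This subpath is a valley in $Q$, so it has at most two edges.

In $G$, each non-apex vertex has at most $Nq^2$ non-apex neighbors. Its degree in $H^+_\pi$ is therefore at most

$$N^2+Nq^2+N^2q^4\le q^5\le n^{5/(2m)}\le n^\varepsilon.$$

Next, suppose that case (ii) of Theorem 3.2 holds, and let $\pi$ be any ordering of $G$. Each layer has an odd number of vertices, and hence a median vertex. Order the nodes of $Q$ as $\pi$ orders these medians. Then some route $X_0,\dots,X_m$ is a valley.

For $i\in\{0,m\}$, let $A_i$ consist of the median of the layer of $X_i$ and the vertices of that layer above it. For $0<i<m$, let $A_i$ consist of the median and the vertices of the layer below it. Every lift counted in Lemma 4.2 is then a valley. By Lemma 4.1(b), these lifts give distinct edges of $H_\pi$. Since $n\le q^{2m+1}$,

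$$|H_\pi|\ge q^{4m-2}\ge n^{2-4/(2m+1)}\ge n^{2-\varepsilon}.$$

The last assertion follows from Lemma 2.1(a), on applying the gap with $\varepsilon/3$ in place of $\varepsilon$. $\square$

Every $H_\pi$ is connected and has at most $n(n-1)/2$ edges. An arbitrary ordering is therefore an $n/2$-approximation, and the exponent in Theorem 4.3 is optimal.

We end this section with two extensions. First, the same hardness factor holds for the number of shortcuts and for the maximum number of upward neighbors. For shortcuts, note that the ends of a route are not adjacent in $Q$, so all pairs counted in case (ii) lie outside $E$.

Second, the result holds for graphs with unique shortest paths, if lengths with polynomially many bits are allowed. Number the edges and add $2^{-i}$ to the integer length of the $i$th edge. This makes shortest paths unique, and each new shortest path was already a shortest path. Lemma 4.1 and the proof above therefore remain valid.

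## 5 Inapproximability of hierarchical hub labelings

For hub labelings, a pair fails to be exposed only when an interior vertex is above *both* ends. One of the two choices used in Section 3 is thus no longer available. We show that what remains is exactly the following problem.

**Definition 5.1.** An instance of *Minimum Monotone Satisfying Assignment* (MMSA) is a circuit with $N$ nodes, each of which is an input or an AND or OR gate of fan-in two. The task is to make the output true while setting as few inputs as possible to true.

Dinur and Safra (2004) proved that MMSA is NP-hard to approximate within $2^{\log^{1-\varepsilon}N}$ for every $\varepsilon>0$. Encoding such circuits by AND/OR precedence constraints is a known technique (Goldwasser and Motwani, 1997). The new step below is to realize these constraints by shortest paths at negligible extra cost.

**Theorem 5.2.** *Let $\alpha$ and $\beta$ be nondecreasing functions with values at least 1.*

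*(a) A polynomial-time $\alpha(n)$-approximation for hierarchical hub labeling on unweighted graphs yields a polynomial-time $2\alpha(O(N^8))$-approximation for MMSA.*

*(b) A polynomial-time $\beta(N)$-approximation for MMSA yields a polynomial-time $\beta(O(n^4))$-approximation for hierarchical hub labeling on weighted graphs.*

*Proof.* (a) Let $k^*\ge1$ be the optimum of the circuit, and add an extra node $z$. A *rule* $(b;A)$ is *violated* by an ordering of the nodes if $b$ is above every node of $A$. We use the following weighted rules:

- $(b;\{a_1\})$ and $(b;\{a_2\})$, of weight $N$, for each gate $b=a_1\wedge a_2$;
- $(b;\{a_1,a_2\})$, of weight $N$, for each gate $b=a_1\vee a_2$;
- $(z;\{\text{output}\})$, of weight $N$;
- $(x;\{z\})$, of weight 1, for each input $x$.

There are at most $3N$ rules.

Given an optimal assignment, list the true nodes in topological order, then $z$, and then the false nodes in topological order. The violated weight is $k^*$.

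Conversely, any ordering yields a satisfying assignment whose size is at most the violated weight. If a rule of weight $N$ is violated, set all inputs to true. Otherwise, set the inputs above $z$ to true. By induction, every node above $z$ is then true, including the output.

We now build an unweighted graph. Let $r=52N^3$. Replace each node $b$, including $z$, by a set $V_b$ of $r$ *core* vertices, and make all core vertices into a clique. For each rule $(b;A)$ of weight $w$, add:

- one *guard*, adjacent to all core vertices outside $V_b$;
- $wr^2$ *clients*, each adjacent to the guard and to one selected vertex of $V_a$ for each $a\in A$.

Every one of the $r^{|A|}$ possible selections is used equally often. The number of vertices satisfies $n\le8N^2r^2=O(N^8)$. For a client $c$ of this rule and $y\in V_b$, the set $I(c,y)$ consists of $c$, $y$ and the vertices selected by $c$.

For the upper bound, put the guards at the top. Follow them by the sets $V_b$, in an order of violated weight $k^*$, and put the clients last. We count the exposed pairs.

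- At most $3Nn$ pairs contain a guard.
- At most $4N^2r^2$ pairs consist of two core vertices.
- No pair of clients is exposed, because every neighbor of a client is above all clients.
- At most $2n$ pairs consist of a client and one of its selected vertices.
- For a client of $(b;A)$, an unselected core vertex outside $V_b$ is at distance two through the guard. Such a pair is not exposed.
- A client of $(b;A)$ and a vertex of $V_b$ form an exposed pair only if the rule is violated. This contributes $k^*r^3$ pairs.

By Lemma 2.1(b), the minimum size of a labeling is at most

$$k^*r^3+(3N+3)n+4N^2r^2\le(k^*+1)r^3\le2k^*r^3.$$

For the lower bound, take any labeling, of size $\ell$, and an ordering $\pi$ for it. Choose one vertex from each $V_b$, independently and uniformly, and order the nodes as $\pi$ orders these representatives.

The probability that a rule $(b;A)$ of weight $w$ is violated equals the fraction of its $wr^3$ pairs $(c,y)$ in which $y\in V_b$ is above all vertices selected by $c$. Each such pair is exposed, wherever $c$ is placed. The expected violated weight is therefore at most $\ell/r^3$.

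Each rule involves at most three representatives, so the method of conditional expectations finds an ordering of at most this weight in polynomial time. It yields a satisfying assignment of size at most $\ell/r^3$. Together with the upper bound, this proves (a).

(b) Introduce an input $y_{uv}$ for each unordered pair of distinct vertices. For $h\in V$ and $i=1,\dots,n$, define

$$
P_{h,i}=\bigwedge_{v\ne h}\Big(y_{hv}\ \vee\bigvee_{w\in I(h,v)\setminus\{h,v\}}P_{w,i-1}\Big),
$$

where the terms $P_{w,0}$ are omitted. The output is $\bigwedge_hP_{h,n}$. This circuit has $O(n^4)$ nodes, and $P_{h,i}$ implies $P_{h,i+1}$.

Suppose that the inputs of all pairs exposed by $\pi$ are true. For every other pair $h,v$, some vertex of $I(h,v)\setminus\{h,v\}$ is above $h$. By induction on $i$, the gate $P_{\pi(i),i}$ is true, and so is the output.

Conversely, given a satisfying assignment, order the vertices $h$ by the least $i$ for which $P_{h,i}$ is true. If $y_{hv}$ is false and $h$ is above $v$, then some vertex of $I(h,v)\setminus\{h,v\}$ is above $h$. The pair is therefore not exposed.

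By Lemma 2.1(b), the minimum labeling size is $n$ plus the optimum of the circuit. Moreover, an assignment of size $k$ gives a labeling of size at most $n+k$. $\square$

Part (a) and the result of Dinur and Safra show that hierarchical hub labeling is NP-hard to approximate within $2^{\log^{1-\varepsilon}n}$ for every $\varepsilon>0$, even on unweighted undirected graphs. In particular, it has no polylogarithmic approximation unless P = NP. Together, parts (a) and (b) show that it has an $n^{o(1)}$-approximation if and only if MMSA has an $N^{o(1)}$-approximation.

## 6 Discussion and future work

We studied the orderings used in route planning as sparsest permutations. For contraction hierarchies, we showed that no polynomial-time algorithm improves on the guarantee of an arbitrary ordering by a polynomial factor, unless P = NP. This holds even when a hierarchy of almost linear size exists. For hierarchical hub labelings, we ruled out polylogarithmic ratios and identified an equivalent circuit problem.

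It is instructive to compare this with sparse Cholesky factorization, which Raskutti and Uhler (2018) relate to the Gaussian case of their method. For a generic matrix, fill is created by all valleys, and not only by shortest ones. The number of nonzeros can be approximated within $O(\sqrt n\log^{3.5}n)$ (Agrawal et al., 1993; see Cao and Sandeep, 2017). Theorem 4.3 shows that the restriction to shortest paths makes the ordering problem strictly harder to approximate, unless P = NP.

Several questions remain. Our construction for contraction hierarchies uses edge lengths, and we do not know whether the factor $n^{1-\varepsilon}$ persists for unweighted graphs. It also concerns the size of the hierarchy and not the number of vertices visited by a query. For hub labelings, the exact threshold is open, and by Theorem 5.2 a polynomial hardness factor would require one for MMSA. Finally, our instances are far from planar, and it would be interesting to know whether a constant ratio is possible on planar networks.

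## References

Abraham, I., Delling, D., Fiat, A., Goldberg, A. V. and Werneck, R. F. (2016). Highway dimension and provably efficient shortest path algorithms. *Journal of the ACM* 63.

Abraham, I., Delling, D., Goldberg, A. V. and Werneck, R. F. (2012). Hierarchical hub labelings for shortest paths. *Proc. ESA*.

Agrawal, A., Klein, P. and Ravi, R. (1993). Cutting down on fill using nested dissection: provably good elimination orderings. In *Graph Theory and Sparse Matrix Computation*, Springer.

Akiba, T., Iwata, Y. and Yoshida, Y. (2013). Fast exact shortest-path distance queries on large networks by pruned landmark labeling. *Proc. SIGMOD*.

Alon, N., Feige, U., Wigderson, A. and Zuckerman, D. (1995). Derandomized graph products. *Computational Complexity* 5.

Alon, N., Goldreich, O., Håstad, J. and Peralta, R. (1992). Simple constructions of almost $k$-wise independent random variables. *Random Structures & Algorithms* 3.

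Arora, S., Lund, C., Motwani, R., Sudan, M. and Szegedy, M. (1998). Proof verification and the hardness of approximation problems. *Journal of the ACM* 45.

Babenko, M., Goldberg, A. V., Kaplan, H., Savchenko, R. and Weller, M. (2015). On the complexity of hub labeling. *Proc. MFCS*.

Bauer, R., Columbus, T., Katz, B., Krug, M. and Wagner, D. (2010). Preprocessing speed-up techniques is hard. *Proc. CIAC*.

Bauer, R., Columbus, T., Rutter, I. and Wagner, D. (2016). Search-space size in contraction hierarchies. *Theoretical Computer Science* 645.

Bodirsky, M. and Kára, J. (2010). The complexity of temporal constraint satisfaction problems. *Journal of the ACM* 57.

Cao, Y. and Sandeep, R. B. (2017). Minimum fill-in: inapproximability and almost tight lower bounds. *Proc. SODA*; arXiv:1606.08141.

Cohen, E., Halperin, E., Kaplan, H. and Zwick, U. (2003). Reachability and distance queries via 2-hop labels. *SIAM Journal on Computing* 32.

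Dinur, I. and Safra, S. (2004). On the hardness of approximating label-cover. *Information Processing Letters* 89.

Geisberger, R., Sanders, P., Schultes, D. and Delling, D. (2008). Contraction hierarchies: faster and simpler hierarchical routing in road networks. *Proc. WEA*.

Goldwasser, M. and Motwani, R. (1997). Intractability of assembly sequencing: unit disks in the plane. *Proc. WADS*.

Milosavljević, N. (2012). On optimal preprocessing for contraction hierarchies. *Proc. IWCTS*.

Raskutti, G. and Uhler, C. (2018). Learning directed acyclic graph models based on sparsest permutations. *Stat* 7, e183.

Raz, R. (1998). A parallel repetition theorem. *SIAM Journal on Computing* 27.

Wenger, R. (1991). Extremal graphs with no $C^4$'s, $C^6$'s, or $C^{10}$'s. *Journal of Combinatorial Theory, Series B* 52.
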